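\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareRobustCommand{\stirling}{\genfrac\{\}{0pt}{}}
\newcommand{\dom}{\mathrm{dom}}

\title[Free skew Boolean intersection algebras by evaluation]{Free skew Boolean intersection algebras by evaluation in pointed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kudryavtseva's theorem that pointed partitions index the atoms of a finitely generated free left-handed skew Boolean intersection algebra, and that containment of partitions determines how an atom splits when generators are added. The proof starts from the axioms and rests on two lemmas. The first says that homomorphisms to primitive algebras separate elements. The second says that the element attached to a partition survives under such a homomorphism exactly when the homomorphism induces that partition on the generators. The splitting rule, the normal forms and the product decomposition of the free algebra follow at once.
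\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A {\em skew Boolean intersection algebra} (SBIA) is a generalized Boolean algebra with the commutativity of $\wedge$ and $\vee$ weakened, and with an additional operation $\sqcap$ giving greatest lower bounds. Partial functions under restriction, override, difference and intersection are the standard example. The theory goes back to Leech \cite{L} and to Bignall and Leech \cite{BL}, who linked it with discriminator varieties. An account can be found in \cite[Chapter IV]{Lbook}.

Free algebras in the signature without $\sqcap$ were determined by Kudryavtseva and Leech \cite{KL}, and free left-handed SBIAs by Kudryavtseva \cite{K}. She attaches an {\em elementary element} $e(X,\alpha,A)$ to a finite set $X$, a partition $\alpha$ of a non-empty subset of $X$ and a block $A$ of $\alpha$. Her Decomposition Rule, valid in every left-handed SBIA, expresses an elementary element over $X$ as an orthogonal join of elementary elements over any finite $Y\supseteq X$. In the free algebra over $X$ the elementary elements are pairwise distinct and are exactly the atoms, and this determines the algebra up to isomorphism. The proof in \cite{K} uses five auxiliary lemmas, a case analysis of products of elementary elements, a four-step calculation followed by an induction, and a structure theorem for algebras with finitely many $\mathcal D$-classes.

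In this note we prove the same statements without multiplying or rewriting elementary elements. A homomorphism from an SBIA to a primitive algebra partitions the elements of $X$ that it does not annihilate, according to their values. The element $e(X,\alpha,A)$ detects whether this partition is $\alpha$. The Decomposition Rule then says only that the partition induced on $Y$ restricts to the one induced on $X$. No theorem on skew lattices, discriminator varieties or duality is assumed.

The ingredients have the following origins. Lemma~\ref{lem:sep} is the left-handed case of \cite[Theorem 3.5]{BL}. We prove it directly, by a version of the familiar construction of germs at a maximal filter; compare \cite{BCV,BM,Kdual}. In \cite{K} that result is quoted and used to check auxiliary identities. Evaluations of elementary elements also occur there, in the proofs of Proposition 24 and Theorem 34, where they show that these elements are non-zero; our Lemma~\ref{lem:eval} grew out of a parenthetical remark in the first of these proofs. Finally, isolating a finite simple quotient by a term that describes it is a standard device for discriminator varieties, see \cite{AJN,AN}. Our contribution is to make evaluation carry the whole argument, so that neither the calculations of \cite{K} nor the general theory is needed.

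The note is organized as follows. Section~\ref{s:prelim} contains the definitions and the separation lemma. In Section~\ref{s:elem} we evaluate the elementary elements and deduce the Decomposition Rule (Theorem~\ref{th:dec}) and the normal forms (Theorem~\ref{th:prod} and Corollary~\ref{cor:nf}). Section~\ref{s:free} describes the free algebras (Theorem~\ref{th:free}) and recovers the enumerative results (Corollary~\ref{cor:count}). Statements of \cite{K} are numbered as in its arXiv version.

\section{Preliminaries}\label{s:prelim}

\subsection{Left-handed skew Boolean intersection algebras}

We abbreviate $x\wedge y$ to $xy$, which binds more tightly than the other operations, and we write $X-Y$ for the difference of sets. A {\em left-handed SBIA} is an algebra $(S;\wedge,\vee,\setminus,\sqcap,0)$ in which $\wedge$ and $\vee$ are associative and idempotent and the following conditions hold:
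\begin{enumerate}
\item $x(x\vee y)=x=(y\vee x)x$ and $x\vee xy=x=yx\vee x$;
\item $x(y\vee z)=xy\vee xz$ and $(x\vee y)z=xz\vee yz$;
\item $x0=0x=0$ and $x\vee 0=0\vee x=x$;
\item $xyx=xy$, $x\vee y\vee x=y\vee x$ and $xyzt=xzyt$;
\item $(x\setminus y)y=y(x\setminus y)=0$ and $(x\setminus y)\vee xy=x=xy\vee(x\setminus y)$;
\item $x\sqcap y$ is the greatest lower bound of $x$ and $y$ for the partial order in which $a\leq b$ means $ab=ba=a$.
\end{enumerate}
Condition (6) can be expressed by identities, so these algebras form a variety. From (4) we get $xyz=xyzx=xzyx=xzy$. In other words, the factors of a product after the first may be permuted.

An {\em atom} is a minimal non-zero element. A join is {\em orthogonal} if the product of any two of its terms is $0$. We write $x\mathrel{\mathcal D}y$ if $xy=x$ and $yx=y$, and a $\mathcal D$-class consisting of atoms is called {\em atomic}.

\subsection{Primitive algebras and valuations}

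On a set $P$ with a distinguished point $0$ define
\begin{equation}\label{eq:prim}
\begin{array}{c|ccc}
 & pq & p\vee q & p\setminus q\\ \hline
q\neq 0 & p & q & 0\\
q=0 & 0 & p & p
\end{array}
\qquad\qquad
p\sqcap q=\begin{cases}p,&\text{if } p=q,\\ 0,&\text{if } p\neq q.\end{cases}
\end{equation}
Here a product of non-zero factors equals its first factor, a join equals its last non-zero term (if any), and distinct non-zero elements are incomparable. Conditions (1)--(6) can be read off from this, so $P$ is a left-handed SBIA. We call it {\em primitive}, allowing $P=\{0\}$. Every subset of $P$ containing $0$ is a subalgebra, and every bijection between primitive algebras that preserves $0$ is an isomorphism. The primitive algebra with $m$ elements is denoted by $\mathbf m_L$, and $\mathbf 2_L$ simply by $\mathbf 2$.

A {\em valuation} of a left-handed SBIA $S$ is a homomorphism from $S$ to a primitive algebra.

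\begin{lemma}\label{lem:sep}
If $a\neq b$ in a left-handed SBIA $S$, then $h(a)\neq h(b)$ for some valuation $h$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $a\neq a\sqcap b$. Put $c=a\setminus(a\sqcap b)$. By (5) we have $a=c\vee(a\sqcap b)$, so $c\neq 0$. By Zorn's lemma, $c$ lies in a set $U$ which is maximal among the subsets of $S-\{0\}$ closed under products. Define
$$
x\equiv y\quad\text{if}\quad xu=yu\ \text{ for some } u\in U.
$$
This is an equivalence, since $xu=yu$ and $yv=zv$ give $xuv=yuv=yvu=zvu=zuv$. Moreover, $y\equiv 0$ if and only if $y\notin U$. Indeed, if $y\in U$, then every $yu$ with $u\in U$ lies in $U$ and is non-zero. If $y\notin U$, then by maximality some product $w$ of elements of $U\cup\{y\}$ is $0$. In $ywc=0$ we may delete every occurrence of $y$ but the first, by (4), and we obtain $yu=0$ with $u\in U$.

Regard the set of $\equiv$-classes as a primitive algebra whose zero is the class of $0$, and let $h$ send each element to its class. We check that $h$ respects \eqref{eq:prim}.

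If $y\not\equiv 0$, then $y\in U$, and the equalities
$$
(xy)y=xy,\qquad (x\vee y)y=yy,\qquad (x\setminus y)y=0y
$$
show that $xy\equiv x$, $x\vee y\equiv y$ and $x\setminus y\equiv 0$. If $y\equiv 0$, say $yu=0$ with $u\in U$, then
$$
(xy)u=0u,\qquad (x\vee y)u=xu,\qquad xu=\bigl((x\setminus y)\vee xy\bigr)u=(x\setminus y)u,
$$
so that $xy\equiv 0$, $x\vee y\equiv x$ and $x\setminus y\equiv x$.

Now let $m=x\sqcap y$. If $xu=yu$ with $u\in U$, then this element lies below both $x$ and $y$, hence below $m$. Thus $xu=mxu=mu$ and $m\equiv x$. If $x\not\equiv y$, then $xm=m=ym$ forces $m\notin U$, that is, $m\equiv 0$.

So $h$ is a valuation. Since $c\in U$, we have $h(a)\setminus(h(a)\sqcap h(b))=h(c)\neq 0$, and therefore $h(a)\neq h(b)$.
\end{proof}

\section{Elementary elements and the Decomposition Rule}\label{s:elem}

In this section $S$ is an arbitrary left-handed SBIA.

\subsection{Partitions and types}

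By a {\em partition in} a set $X$ we mean a set $\alpha$ of pairwise disjoint non-empty subsets of $X$, called its {\em blocks}. Their union is denoted by $\dom(\alpha)$. We write $\Pi(X)$ for the set of non-empty partitions in $X$. A {\em pointed partition} is a triple $(X,\alpha,A)$ with $\alpha\in\Pi(X)$ and $A\in\alpha$.

Let $X\subseteq Y$, and let $\alpha$ and $\beta$ be partitions in $X$ and $Y$, respectively. We write $(X,\alpha)\preceq(Y,\beta)$ if the blocks of $\alpha$ are exactly the non-empty sets $B\cap X$ with $B\in\beta$. This is the containment relation of \cite{K}: it says that $\dom(\beta)\cap X=\dom(\alpha)$ and that $\alpha$ and $\beta$ define the same equivalence on this set. In this situation each $A\in\alpha$ lies in a unique block $A^{\beta}$ of $\beta$.

Let $h\colon S\to P$ be a valuation and $X\subseteq S$. The {\em type} of $h$ on $X$ is the partition $\tau_X(h)$ in $X$ whose blocks are the non-empty sets $X\cap h^{-1}(p)$ with $p\neq 0$. For a block $A$ of $\tau_X(h)$ we denote by $h(A)$ the common value of $h$ on $A$. Directly from the definitions, for $X\subseteq Y\subseteq S$,
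\begin{equation}\label{eq:restrict}
(X,\alpha)\preceq(Y,\tau_Y(h))\quad\text{if and only if}\quad \alpha=\tau_X(h).
\end{equation}

\subsection{Values of elementary elements}

Let $X\subseteq S$ be finite, and let $(X,\alpha,A)$ be a pointed partition with $\alpha=\{A_1,\dots,A_k\}$. Write $\sqcap B$ for the greatest lower bound of a finite non-empty set $B$. Following \cite{K}, the {\em elementary element} with {\em support} $\alpha$ and marked block $A$ is $e(X,\alpha,A)=s\setminus t$, where
$$
s=(\sqcap A)(\sqcap A_1)\cdots(\sqcap A_k),\qquad
t=\bigvee\Bigl(\bigl(X-\dom(\alpha)\bigr)\cup\{\sqcap(A_i\cup A_j)\colon i<j\}\Bigr).
$$
The empty join is $0$. The blocks, and the terms of $t$, may be listed in any order: by Lemmas~\ref{lem:sep} and~\ref{lem:eval}, the result is the same.

\begin{lemma}\label{lem:eval}
For every valuation $h$ of $S$,
$$
h(e(X,\alpha,A))=\begin{cases}h(A),&\text{if } \tau_X(h)=\alpha,\\ 0,&\text{otherwise.}\end{cases}
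$$
\end{lemma}

\begin{proof}
By \eqref{eq:prim}, $h(\sqcap B)$ is the common value of $h$ on $B$ if there is one, and is $0$ otherwise. Hence $h(s)\neq 0$ exactly when $h$ is constant and non-zero on each block of $\alpha$, and then $h(s)$ is its value on $A$. Under this condition, $h(t)=0$ exactly when $h$ vanishes on $X-\dom(\alpha)$ and takes different values on different blocks. The two conditions together say that $\tau_X(h)=\alpha$. It remains to recall that $h(s)\setminus h(t)$ equals $h(s)$ if $h(t)=0$, and equals $0$ otherwise.
\end{proof}

\subsection{The Decomposition Rule}

\begin{theorem}[{\cite[Theorem 17]{K}}]\label{th:dec}
Let $X\subseteq Y$ be finite subsets of $S$ and let $(X,\alpha,A)$ be a pointed partition. Then
$$
e(X,\alpha,A)=\bigvee\bigl\{e(Y,\beta,A^{\beta})\colon (X,\alpha)\preceq(Y,\beta)\bigr\}.
$$
The join is orthogonal, and its terms may be taken in any order.
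\end{theorem}

\begin{proof}
Let $h$ be a valuation. By Lemma~\ref{lem:eval}, $h$ annihilates every term of the join except the one with $\beta=\tau_Y(h)$. By \eqref{eq:restrict}, this term is present exactly when $\tau_X(h)=\alpha$, and then its value is $h(A^\beta)=h(A)$. Thus $h$ takes the same value on both sides, and it annihilates the product of any two terms of the join. Both claims now follow from Lemma~\ref{lem:sep}.
\end{proof}

\subsection{Normal forms}

For $\alpha\in\Pi(X)$ let $P_\alpha$ be the primitive algebra $\alpha\cup\{0\}$, whose non-zero elements are the blocks of $\alpha$. For $x\in X$ let $[x]_\alpha\in P_\alpha$ be the block containing $x$, or $0$ if there is no such block.

\begin{theorem}\label{th:prod}
Suppose that $X$ generates $S$, and let $\Sigma\subseteq\Pi(X)$ be the set of non-empty types on $X$ of valuations of $S$. Then $x\mapsto([x]_\alpha)_{\alpha\in\Sigma}$ extends to an embedding
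$$
\Phi\colon S\to\prod_{\alpha\in\Sigma}P_\alpha .
$$
If $X$ is finite, then $\Phi$ is an isomorphism. In this case $e(X,\alpha,A)=0$ for $\alpha\notin\Sigma$, while for $\alpha\in\Sigma$ the tuple $\Phi(e(X,\alpha,A))$ has $A$ in coordinate $\alpha$ and $0$ elsewhere.
\end{theorem}

\begin{proof}
Let $h$ be a valuation of type $\alpha\in\Sigma$. Its image is $h(X)\cup\{0\}$, because this set is a subalgebra. Renaming each value $h(A)$ as $A$ turns $h$ into a valuation $h_\alpha\colon S\to P_\alpha$ with the same kernel and with $h_\alpha(x)=[x]_\alpha$ for $x\in X$. As $X$ generates $S$, this valuation depends only on $\alpha$. A valuation of empty type is identically zero, so $\Phi=(h_\alpha)_{\alpha\in\Sigma}$ is injective by Lemma~\ref{lem:sep}.

Let $X$ be finite. Since $h_\alpha$ has type $\alpha$, Lemma~\ref{lem:eval} gives the stated images of the elementary elements. Every tuple is a finite join of such images, one for each of its non-zero coordinates, so $\Phi$ is onto.
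\end{proof}

\begin{corollary}[{\cite[Corollary 15 and Theorem 22]{K}}]\label{cor:nf}
Suppose that $S$ is generated by a finite set $X$.
\begin{enumerate}
\item The atoms of $S$ are the non-zero elementary elements over $X$. Each of them determines its pointed partition, and two of them are $\mathcal D$-related if and only if they have the same support.
\item Every element of $S$ is the join of a unique set of non-zero elementary elements over $X$ with pairwise different supports. This set consists of the atoms below the element.
\end{enumerate}
\end{corollary}

\begin{proof}
In a product of primitive algebras, $a\leq b$ means that $b$ agrees with $a$ wherever $a$ is non-zero, and $a\mathrel{\mathcal D}b$ means that $a$ and $b$ are non-zero in the same coordinates. In particular, the atoms are the tuples with exactly one non-zero coordinate. Apply Theorem~\ref{th:prod}.
\end{proof}

The set in part (2) is the {\em normal form} of the element. It lists the non-zero coordinates of its image under $\Phi$, so operations on normal forms are performed one support at a time, by \eqref{eq:prim}.

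\section{Free algebras}\label{s:free}

\subsection{Structure and atoms}

Let $F_X$ be the free left-handed SBIA over a non-empty set $X$. For $X\subseteq Y$ we identify $F_X$, as usual, with the subalgebra of $F_Y$ generated by $X$.

\begin{theorem}[{\cite[Section 4]{K}}]\label{th:free}
The assignment $x\mapsto([x]_\alpha)_{\alpha\in\Pi(X)}$ extends to an embedding of $F_X$ into $\prod_{\alpha\in\Pi(X)}P_\alpha$. If $X$ is finite, then the following hold.
\begin{enumerate}
\item This embedding is an isomorphism.
\item The map $(X,\alpha,A)\mapsto e(X,\alpha,A)$ is a bijection from the pointed partitions in $X$ onto the atoms of $F_X$. It induces a bijection from $\Pi(X)$ onto the atomic $\mathcal D$-classes.
\item For finite $Y\supseteq X$, the atom $e(X,\alpha,A)$ of $F_X$ is the orthogonal join of the atoms $e(Y,\beta,A^\beta)$ of $F_Y$ with $(X,\alpha)\preceq(Y,\beta)$.
\item A left-handed SBIA generated by $X$ is free over $X$ if and only if none of its elementary elements over $X$ is zero.
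\end{enumerate}
\end{theorem}

\begin{proof}
For each $\alpha\in\Pi(X)$, freeness extends $x\mapsto[x]_\alpha$ to a valuation $F_X\to P_\alpha$, and its type is $\alpha$. So $\Sigma=\Pi(X)$ in Theorem~\ref{th:prod}. This gives the embedding and (1), and shows that no elementary element of $F_X$ is zero. Now (2) is Corollary~\ref{cor:nf}, and (3) is Theorem~\ref{th:dec} applied in $F_Y$. For the remaining implication in (4), an algebra with no zero elementary element also has $\Sigma=\Pi(X)$. It is thus isomorphic to the same product as $F_X$, with the same images of the generators.
\end{proof}

For infinite $X$ the embedding is the concrete model of \cite[Theorem 34]{K}, once a tuple is identified with the set of pointed partitions given by its non-zero coordinates.

\begin{example}{\em
Let $X=\{x,y\}$, and list $\Pi(X)$ as $\{\{x\}\}$, $\{\{y\}\}$, $\{\{x,y\}\}$, $\{\{x\},\{y\}\}$. Numbering the blocks of each partition, we get $F_X\simeq\mathbf 2^3\times\mathbf 3_L$ with $x=(1,0,1,1)$ and $y=(0,1,1,2)$. The five atoms are $x\setminus y$, $y\setminus x$, $x\sqcap y$, $xy\setminus(x\sqcap y)$ and $yx\setminus(x\sqcap y)$. The Decomposition Rule for the atom $x$ of $F_{\{x\}}$ reads
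$$
x=(x\setminus y)\vee(x\sqcap y)\vee\bigl(xy\setminus(x\sqcap y)\bigr)=(1,0,0,0)\vee(0,0,1,0)\vee(0,0,0,1).
$$}
\end{example}

\subsection{Enumeration}

Let $B_n$ be the number of partitions of an $n$-element set, and $\stirling{n}{k}$ the number of those with $k$ blocks. The {\em center} of an SBIA consists of the elements that commute with every element under $\wedge$ and $\vee$.

\begin{corollary}[{\cite[Theorem 28]{K}}]\label{cor:count}
Let $|X|=n\geq 1$. Then
$$
F_X\simeq\mathbf 2^{\stirling{n+1}{2}}\times\mathbf 3_L^{\stirling{n+1}{3}}\times\dots\times(\mathbf{n+1})_L^{\stirling{n+1}{n+1}},
\qquad
|F_X|=\prod_{m=2}^{n+1}m^{\stirling{n+1}{m}}.
$$
This algebra has $B_{n+1}-1$ atomic $\mathcal D$-classes and $B_{n+2}-2B_{n+1}$ atoms. Its center is the union of the one-element $\mathcal D$-classes and is isomorphic to $\mathbf 2^{2^n-1}$, the free generalized Boolean algebra on $n$ generators.
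\end{corollary}

\begin{proof}
Take two new points $*$ and $\bullet$. Adding to $\alpha$ the block $\{*\}\cup(X-\dom(\alpha))$ matches the partitions in $X$ having $k$ blocks with the partitions of the set $X\cup\{*\}$ having $k+1$ blocks. Together with Theorem~\ref{th:free}, this gives the product formula and $|\Pi(X)|=B_{n+1}-1$.

To record a marked block, put $\bullet$ into it. The pointed partitions then correspond to the partitions of $X\cup\{*,\bullet\}$ in which $\bullet$ is neither alone nor in the block of $*$. The two excluded families are disjoint and have $B_{n+1}$ members each, so there are $B_{n+2}-2B_{n+1}$ atoms.

Finally, by \eqref{eq:prim}, a tuple is central if and only if it vanishes at every $\alpha$ with at least two blocks. The same condition says that it is alone in its $\mathcal D$-class. There are $2^n-1$ partitions in $X$ with one block, and each contributes a factor $\mathbf 2$.
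\end{proof}

\end{document}
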